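# A short proof that claw-free t-perfect graphs can be recognised in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruhn and Schaudt proved that t-perfection of claw-free graphs can be decided in polynomial time. We give a short proof in which a single vertex-deletion rule reduces the problem to line graphs. It needs no decomposition along separators, no algorithm for induced paths of given parity, and no earlier theorem on claw-free graphs. The algorithm runs in time $O(n^2)$. The Bruhn–Stein characterisation of claw-free t-perfect graphs, which the earlier proof assumes, is obtained as a by-product.

## 1. Introduction

Let $\mathrm{STAB}(G)$ be the convex hull of the incidence vectors of the stable sets of a graph $G$. It is contained in the polytope $\mathrm{TSTAB}(G)$ defined by

$$0\le x_v\le 1,\qquad x_u+x_v\le 1\quad(uv\in E(G)),\qquad x(V(C))\le \tfrac{|C|-1}{2}\quad(C\text{ an odd cycle}).$$

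The graph is *t-perfect* if the two polytopes are equal. It is *claw-free* if no vertex has three pairwise non-adjacent neighbours.

An *ear* of a cycle $C$ is a path that joins two distinct vertices of $C$ and has no other vertex, and no edge, in $C$. A *skewed theta* is a multigraph consisting of an odd cycle and an ear of odd length. Write $W_k$ for the wheel with $k$ rim vertices and $C_k^2$ for the square of the $k$-cycle.

An *obstruction* is $W_5$, $C_7^2$, $C_{10}^2$, or the line graph of a skewed theta. For example, $K_4$ is an obstruction, being the line graph of a triangle with one edge doubled.

**Theorem.** *It can be decided in time $O(n^2)$ whether a claw-free graph on $n$ vertices is t-perfect. Moreover, a claw-free graph is t-perfect if and only if it has no obstruction as an induced subgraph.*

### Previous work

Polynomial-time recognition is due to Bruhn and Schaudt [3]. The second assertion is the characterisation of Bruhn and Stein [4], in the induced-subgraph form derived in [3]. The proof in [3] (we refer to the arXiv version) has two parts.

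The first part treats line graphs by detecting skewed thetas. Benchetrit and Sebő [2] replaced it by a simple computation in the cycle space.

The second part reduces claw-free graphs to line graphs by recursion along separations of order two. It uses the characterisation from [4], a classification of 3-connected claw-free graphs without a $K_4$ t-minor [4], and the algorithm of van 't Hof, Kamiński and Paulusma [8] for induced paths of given parity. It also needs an analysis of how such paths and the forbidden t-minors meet a separation.

This reduction combined with [2] is the simplest earlier proof I know. The extension to fork-free graphs [6] builds on the claw-free case.

### What is new

We replace the second part, and all the results it quotes, by the elementary Sections 3–5. The key is Lemma 4: a vertex whose neighbourhood is a three-vertex path, and which lies on no odd hole, is irrelevant to t-perfection. If we allow line graphs of *multigraphs*, it suffices to delete such vertices from squares of paths. There the parity question is settled by counting. This also gives the quadratic time bound.

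The results on line graphs in Section 2 are known [2, 4, 5]. We include short proofs so that the whole argument is in one place.

Several tools are borrowed. Benchetrit [1] used degree-three vertices of diamonds to reduce a colouring problem to line graphs, for graphs already known to be t-perfect. The exchange in Lemma 4 is the classical Kempe change at an even pair (compare [7]). The marked triangles of Section 5 are the odd triangles of van Rooij and Wilf [11], used with Krausz's clique-cover construction.

### Quoted results and conventions

Besides Menger's theorem, we quote only two classical results of matching theory, both for simple graphs. A graph is *factor-critical* if deleting any one vertex leaves a graph with a perfect matching.

- **Edmonds–Pulleyblank [10].** The convex hull of the matchings of a graph $F$ is defined by $y\ge0$, by $y(\delta(u))\le1$ for all vertices $u$, and by $y(E(F[U]))\le(|U|-1)/2$ for all 2-connected factor-critical induced subgraphs $F[U]$.
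- **Lovász (see [9, §5.5]).** Every 2-connected factor-critical graph can be built from an odd cycle by successively adding paths of odd length, each meeting the current graph exactly in its two distinct ends.

In particular, a 2-connected factor-critical graph is an odd cycle or contains a skewed theta.

Graphs are simple. Multigraphs may have parallel edges, which form cycles of length two, but no loops. *Subcubic* means of maximum degree at most three. In the line graph $L(H)$, two edges of $H$ are adjacent if they share at least one end. A *hole* is an induced cycle of length at least four. We write $u\sim v$ for adjacency.

We use two standard observations.

- In the definition of $\mathrm{TSTAB}$, triangles and odd holes are the only cycles needed. Indeed, the vertex set of an odd cycle with a chord can be partitioned into a shorter odd cycle and edges.
- Induced subgraphs of t-perfect graphs are t-perfect, since extending a vector by zeros preserves membership in $\mathrm{TSTAB}$.

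## 2. Obstructions and line graphs

**Lemma 1.** *No obstruction is t-perfect.*

*Proof.* The vector with all entries $1/3$ lies in $\mathrm{TSTAB}$ of every graph. It violates the valid inequalities $x(V)\le2$ for $C_7^2$, $x(V)\le3$ for $C_{10}^2$, and $x(\text{rim})+2x_{\text{hub}}\le2$ for $W_5$.

A skewed theta $\Theta$ consists of two odd paths and one even path between two vertices $s,t$. Its number $m$ of vertices is odd. Split the even path at a vertex $r$ into two odd paths. Along each of the four odd paths, give the edges the values $\frac13,\frac23,\frac13,\dots,\frac13$, and call this vector $x$.

The values sum to $2/3$ at $r$ and to $1$ at every other vertex. An odd cycle $C$ of $\Theta$ passes through $r,s,t$, and its two edges at each of these vertices sum to $2/3$. Hence $2x(E(C))=|C|-1$. Every edge, triangle or hole of $L(\Theta)$ comes from edges with a common end or from a cycle of $\Theta$. Thus $x\in\mathrm{TSTAB}(L(\Theta))$.

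However, $2x(E(\Theta))=m-\frac13$, whereas a matching has at most $(m-1)/2$ edges. ∎

**Lemma 2.** *If a subcubic multigraph $H$ contains no skewed theta, then $L(H)$ is t-perfect.*

*Proof.* Let $x\in\mathrm{TSTAB}(L(H))$. Merge parallel edges and add their values, obtaining a simple graph $F$ and a vector $y$. As $H$ is subcubic, $y(\delta(u))\le1$ for every vertex $u$.

Suppose that $F[U]$ is 2-connected and factor-critical. By Lovász's theorem it is an odd cycle. None of its edges is multiple in $H$, since a parallel edge would be an odd ear. So $y(E(F[U]))\le(|U|-1)/2$ is an odd-cycle inequality of $L(H)$.

By Edmonds–Pulleyblank, $y$ is a convex combination of matchings of $F$. Distributing each edge among its parallel copies in proportion to $x$ shows that $x\in\mathrm{STAB}(L(H))$. ∎

The next proof is a variant of the test in [2].

**Lemma 3.** *Whether a subcubic multigraph on $n$ vertices contains a skewed theta can be decided in time $O(n^2)$.*

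*Proof.* A skewed theta lies in a non-bipartite block, so we may assume that the multigraph is 2-connected and non-bipartite. Identify cycles with their edge sets, and put

$$\beta(C,D)=|C\cap D|+|C|\,|D|\pmod 2.$$

This form is bilinear with respect to symmetric difference. If $C$ is odd, then $\beta(C,D)\equiv|D\setminus C|$. We claim that there is no skewed theta if and only if $\beta$ vanishes on all pairs of cycles.

If an odd cycle $C$ has an odd ear, then the ear and an arc of $C$ form a cycle $D$ with $\beta(C,D)=1$.

For the converse, note two facts about cycles $C$ and $D$. If they meet, then they share an edge, because the multigraph is subcubic; so $D\setminus C$ is a disjoint union of ears of $C$. If they are disjoint and $D$ is odd, then two disjoint $C$–$D$ paths and the two arcs of $D$ give two ears of $C$ with the same ends and different parities.

Now suppose that there is no skewed theta. If $C$ is odd, all its ears are even. By the two facts, $|D\setminus C|$ is even for every cycle $D$, so $\beta(C,D)=0$.

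If $C$ is even, apply the two facts to any odd cycle $D$. In both cases, the proper 2-colouring of $C$ fails to extend to some ear. This ear forms odd cycles $C_1,C_2$ with the two arcs of $C$. As $C=C_1\triangle C_2$, the claim follows by bilinearity.

It therefore suffices to evaluate $\beta$ on the $O(n)$ fundamental cycles of a spanning tree. For fixed $C$, give each edge $e$ the weight $\beta(C,\{e\})$. Then $\beta(C,D)$ is the weight of $D$ modulo 2. After computing the weights of all tree paths from a root, we obtain this value for each fundamental cycle $D$ in constant time. The total time is $O(n^2)$. ∎

## 3. Deleting a vertex

The following lemma holds for all graphs.

**Lemma 4.** *Suppose that the neighbourhood of $v$ induces a three-vertex path and that $v$ lies on no odd hole of $G$. If $G-v$ is t-perfect, then so is $G$.*

*Proof.* Let the path be $a\,c\,b$, and let $x$ be a vertex of $\mathrm{TSTAB}(G)$. Then $x$ is rational, and its restriction to $G-v$ lies in $\mathrm{STAB}(G-v)$. So for some $N$ with $Nx$ integral, there is a list of $N$ stable sets of $G-v$ in which each vertex $u\ne v$ occurs exactly $Nx_u$ times. Choose the list so that as many sets as possible contain both $a$ and $b$.

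Suppose that a set $A$ of the list contains $a$ but not $b$, and a set $B$ contains $b$ but not $a$. Neither contains $c$. Let $K$ be the vertex set of the component of the bipartite graph $G[A\triangle B]$ that contains $a$.

If $b\in K$, then a shortest $a$–$b$ path in $G[K]$ is odd and forms an odd hole with $v$. Hence $b\notin K$. Replace $A,B$ by the stable sets $A\triangle K$ and $B\triangle K$. This preserves the number of occurrences of every vertex, and $B\triangle K$ contains both $a$ and $b$. This contradicts the choice of the list.

By symmetry, we may therefore assume that every set containing $b$ also contains $a$. Then exactly $N(1-x_a-x_c)$ sets avoid $\{a,b,c\}$. By the inequality for the triangle $vac$, this number is at least $Nx_v$. Adding $v$ to $Nx_v$ of these sets shows that $x\in\mathrm{STAB}(G)$. ∎

## 4. Strips

Call a graph *tame* if it is claw-free, contains no $K_4$, and has maximum degree at most four. A claw-free graph that is not tame has an induced $K_4$ or $W_5$, because $C_5$ is the only five-vertex graph with no triangle and no stable set of size three.

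We will find obstructions by the following observation.

> **(∗)** In a tame graph, an odd hole together with a vertex $w$ adjacent to three consecutive vertices of the hole induces an obstruction.

Indeed, a fourth neighbour of $w$ on the hole must be next to these three, as otherwise it is the centre of a claw. So $w$ has exactly three or four neighbours on the hole, and they are consecutive. The induced graph is the line graph of an odd cycle with one extra edge, namely a parallel edge or a chord spanning two edges.

A *strip* in a tame graph is a sequence $v_1,\dots,v_k$ of $k\ge6$ distinct vertices such that

$$v_i\sim v_j\iff j-i\le2\qquad\text{for all } i<j \text{ with }(i,j)\ne(1,k).$$

The ends $v_1,v_k$ may or may not be adjacent. Each of $v_3,\dots,v_{k-2}$ has four neighbours in the strip, and hence none outside it.

The strip is *sealed* if $v_2$ and $v_{k-1}$ also have no neighbours outside it. It is *maximal* if adding a vertex at either end never gives a strip. A *return* is an induced $v_1$–$v_k$ path that avoids $v_2,\dots,v_{k-1}$; it may be a single edge.

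**Lemma 5.** *Let $v_1,\dots,v_k$ be a sealed strip in a tame graph $G$.*

*(a) If there is a return and $k\notin\{6,7,9\}$, then $G$ has an induced obstruction.*

*(b) In all other cases, $G$ is t-perfect if and only if $G-v_2$ is.*

*Proof.* A *crossing* is a $v_1$–$v_k$ path in the strip along which the index increases by *short* steps of 1 and *long* steps of 2, with no two short steps in succession. A crossing with $s$ short and $\ell$ long steps exists if and only if

$$s+2\ell=k-1\quad\text{and}\quad s\le\ell+1.\tag{1}$$

Since the strip is sealed, any crossing and any return together form a hole.

If a crossing has a short step, then this step is next to a long one. The vertex skipped by that long step is adjacent to three consecutive vertices of the crossing. So (∗) gives:

> **(∗∗)** An odd hole containing a crossing with a short step, together with one skipped vertex, induces an obstruction.

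(a) Here $k=8$ or $k\ge10$. Write $k-1=s+2\ell$ with $s\in\{1,2\}$. Then $\ell\ge s+2$, so both $(s,\ell)$ and $(s+2,\ell-1)$ satisfy (1). The lengths of the corresponding crossings differ by one. One of them forms an odd hole with the return, and (∗∗) applies.

(b) Suppose that $G-v_2$ is t-perfect. The neighbourhood of $v_2$ is the path $v_1v_3v_4$. By Lemma 4, it suffices to show that no odd hole contains $v_2$.

Such a hole would begin $v_1v_2v_4$. For $4\le i<k$, the two neighbours of $v_i$ of smaller index are adjacent, so the hole continues with increasing indices until it reaches $v_k$. This part is a crossing. The rest of the hole avoids the skipped vertices, since each forms a triangle with an edge of the crossing. So the rest is a return, and therefore $k\in\{6,7,9\}$.

The crossing starts with a short step. For each of these values of $k$, (1) has only one solution with $s\ge1$:

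| $k$ | $(s,\ell)$ | a crossing of the same length avoiding $v_2$ |
|---|---|---|
| 6 | $(1,2)$ | $v_1v_3v_4v_6$ |
| 7 | $(2,2)$ | $v_1v_3v_4v_6v_7$ |
| 9 | $(2,3)$ | $v_1v_3v_4v_6v_7v_9$ |

Substituting the crossing from the table gives an odd hole of $G-v_2$. The vertex $v_5$ is adjacent to its consecutive vertices $v_3,v_4,v_6$. By (∗) and Lemma 1, this contradicts the t-perfection of $G-v_2$. ∎

**Lemma 6.** *If a tame graph has a maximal strip that is not sealed, then it has an induced obstruction.*

*Proof.* By symmetry, let $v_2$ have a neighbour $y$ outside the strip. Then $y\sim v_1$, as otherwise $y,v_1,v_4$ give a claw at $v_2$. Since $y,v_1,\dots,v_k$ is not a strip, we have $v_1\sim v_k$ or $y\sim v_{k-1}$.

If only the second holds, then $v_{k-1},\dots,v_1,y$ is a strip with adjacent ends, and its second vertex has the outside neighbour $v_k$. We no longer need maximality, so after renaming we may assume that $v_1\sim v_k$. As before, an outside vertex $y$ is adjacent to $v_2$ and $v_1$. Also $y\sim v_k$, as otherwise $y,v_3,v_k$ give a claw at $v_1$.

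- If $k\notin\{6,7,9\}$, apply Lemma 5(a) to the subgraph induced by the strip, with the return $v_1v_k$.
- If $k=7$, apply (∗) to the hole $v_1v_3v_4v_6v_7$ and the vertex $v_5$.
- If $k\in\{6,9\}$ and $y\sim v_{k-1}$, then $y$ and the strip induce $C_7^2$ or $C_{10}^2$.
- If $k\in\{6,9\}$ and $y\not\sim v_{k-1}$, apply (∗) to the hole $yv_2v_3v_5v_6$ or $yv_2v_3v_5v_6v_8v_9$, respectively, and the vertex $v_1$. ∎

## 5. Graphs without strips

Let $O=L(K_4)$ be the octahedron. Call $O$, $O-e$, $W_4$ and the diamond $K_4-e$ *exceptional*, where $e$ denotes an edge.

These four graphs are t-perfect. Lemma 2 applies to $O$, because every ear of a triangle in $K_4$ has length two. The diamond and $W_4$ are induced subgraphs of $O$. Finally, $O-e$ has no 5-hole, since its complement is a forest. So Lemma 4 applies to an end of $e$, whose deletion leaves $W_4$.

**Lemma 7.** *A connected tame graph $G$ without a strip is exceptional or is the line graph of a subcubic multigraph. In the non-exceptional case, the multigraph can be found in linear time.*

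*Proof.* Assume that $G$ is not exceptional. A vertex *marks* a triangle if it has exactly one neighbour in it. Let $\mathcal K$ be the family of cliques consisting of the marked triangles and the edges that lie in no marked triangle.

We claim that every vertex $v$ lies in at most two members of $\mathcal K$. This is clear if $\deg v\le2$. If $\deg v=3$, it suffices to find one marked triangle through $v$. If $\deg v=4$, it suffices to show that exactly two triangles through $v$ are marked and that they cover the four edges at $v$.

The neighbourhood $N(v)$ has no triangle and no stable set of size three. This leaves four cases.

*Case 1: $N(v)$ is an edge plus an isolated vertex, or two disjoint edges.* Each triangle through $v$ is marked by a vertex of the other component of $N(v)$.

*Case 2: $N(v)$ is a path $abc$.* Suppose that neither $vab$ nor $vbc$ is marked. Then every vertex $z$ at distance two from $v$ is adjacent to all of $a,b,c$. There is at most one such $z$, since $\deg b\le4$. It has no neighbour at distance three from $v$, as that neighbour would give a claw at $z$ with $a$ and $c$. So $G$ is the diamond or $W_4$, a contradiction.

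*Case 3: $N(v)$ is a path $abcd$.* The triangles $vab$ and $vcd$ are marked by $d$ and $a$, respectively. Suppose that $z$ marks $vbc$. Then $z\notin N(v)$, and by symmetry $z\sim b$ and $z\not\sim c$. As there is no claw at $b$, we have $z\sim a$. But then $z,a,b,v,c,d$ is a strip. So $vbc$ is not marked.

*Case 4: $N(v)$ is a cycle $abcd$.* By claw-freeness, each vertex at distance two from $v$ is adjacent to two consecutive vertices of this cycle. By the degree bound, no two such vertices have a common neighbour on the cycle. At least one such vertex $z$ exists, since $G\ne W_4$.

If $z$ has three or four neighbours on the cycle, then it is the only vertex at distance two. As in Case 2, there is no vertex at distance three, so $G$ is $O-e$ or $O$. Hence we may assume that the neighbours of $z$ on the cycle are exactly $a,b$. Those of any other vertex at distance two are then exactly $c,d$. Thus $vbc$ and $vda$ are marked, while $vab$ and $vcd$ are not.

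This proves the claim. Add one-vertex cliques to $\mathcal K$, with repetition if necessary, until each vertex lies in exactly two members. Let $H$ have vertex set $\mathcal K$ and, for each $v\in V(G)$, one edge joining the two members that contain $v$. The members are cliques of size at most three and cover all edges of $G$. So $H$ is subcubic and $L(H)=G$. As degrees are bounded, the construction takes linear time. ∎

## 6. Proof of the theorem

Given a claw-free graph $G$, proceed as follows.

1. If $G$ is not tame, reject.
2. While $G$ has a strip, extend it to a maximal strip $v_1,\dots,v_k$.
   - If the strip is not sealed, reject.
   - If it has a return and $k\notin\{6,7,9\}$, reject.
   - Otherwise delete $v_2$.
3. Discard the exceptional components. Write the remaining graph as $L(H)$ with $H$ subcubic, by Lemma 7. Reject if $H$ contains a skewed theta, and accept otherwise.

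**Correctness.** The current graph is always an induced subgraph of the input. Whenever the algorithm rejects, this graph has an induced obstruction. For Step 1 this was noted at the start of Section 4. For Step 2 it follows from Lemmas 6 and 5(a). In Step 3, the edges of a skewed theta of $H$ induce an obstruction in $L(H)$. By Lemma 1, a rejected input is therefore not t-perfect.

If the algorithm accepts, then the graph left after Step 2 is t-perfect, by Lemma 2 and the t-perfection of the exceptional graphs. Applying Lemma 5(b) to each deletion shows that the input is t-perfect.

In particular, a claw-free graph without an induced obstruction is accepted, and so is t-perfect. With Lemma 1, this proves the characterisation.

**Running time.** Step 1 takes time $O(n^2)$ if the degrees are checked first. From then on, all degrees are at most four.

Step 2 has at most $n$ rounds. The first six vertices of a strip form a strip, and a six-vertex strip can be found in time $O(n)$ by local search. Each extension by one vertex takes constant time. A return exists exactly when $v_1$ and $v_k$ lie in the same component of $G-\{v_2,\dots,v_{k-1}\}$. So each round takes time $O(n)$.

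Step 3 takes time $O(n^2)$ by Lemmas 7 and 3. ∎
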